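\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true, allcolors=blue, linktoc=all]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CU}{\mathcal{U}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Extendible Bogolubov automorphisms]{An elementary classification of the Bogolubov automorphisms that extend to the $p$-adic ring $C^*$-algebra}
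\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, directly from the defining relations, of the classification of the Bogolubov automorphisms of the Cuntz algebra $\CO_p$ that extend to the $p$-adic ring $C^*$-algebra $\CQ_p$. The proof also shows that an extension to an endomorphism is unique and is an automorphism. For $p=2$ it recovers the known theorem. For $p\geq 3$ it corrects the statement of Aiello, Conti, Rossi and Stammeier, which omits the automorphisms coming from roots of unity: the extendible Bogolubov automorphisms form the product of the circle with the dihedral group of order $2(p-1)$.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}
A unitary change of basis in the linear span of the generators of the Cuntz algebra $\CO_p$, see \cite{Cun}, determines an automorphism, known as a Bogolubov automorphism. Most of this symmetry is lost in the larger $p$-adic ring $C^*$-algebra $\CQ_p$, which contains a unitary $u$ that acts on words in the generators by adding $1$ in base $p$. The inclusion $\CO_2\subset\CQ_2$ was studied by Larsen and Li in \cite{LL}. Aiello, Conti and Rossi then showed that the Bogolubov automorphisms of $\CO_2$ that extend to $\CQ_2$ form the group generated by the gauge automorphisms and the flip-flop, see \cite[Theorem~4.14]{ACR}.

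The main result of Aiello, Conti, Rossi and Stammeier in \cite{ACRS}, Theorem~5.8 there, asserts the same for every $2\leq p<\infty$, with the exchange automorphism in place of the flip-flop. (Throughout, we refer to the arXiv version of that paper.) The purpose of this note is to give a simpler solution to this extension problem. We must point out at once that the statement in \cite{ACRS} is false for $p\geq3$. Indeed, $u$ can be multiplied by any $(p-1)$-th root of unity, and this yields further extendible Bogolubov automorphisms, such as the one given by $\diag(1,-1,1)$ for $p=3$. Theorem~\ref{thm:main} gives the corrected classification for all $p$. It covers extensions to endomorphisms, and it includes uniqueness and an explicit formula for each extension.

The argument in \cite[Section~5]{ACRS}, which refines that of \cite{ACR}, studies the image $w$ of $u$ under an extension in three stages:
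\begin{enumerate}[(a)]
\item Extensions are shown to be unique, and it is deduced that $w$ is gauge invariant. This uses the simplicity of $\CQ_p$, the construction of a representation of $\CQ_p$ on $L^2([0,1])$, and a case distinction to make a certain isometry pure either there or on $\ell^2(\Z)$.
\item Compression by powers of two isometries shows that $w=f(u)$ for a continuous function $f\colon\IT\to\IT$.
\item The functional equation $f(z^p)=f(z)^p$ is derived, and its continuous solutions are taken from a variant of \cite[Proposition~A.1]{ACR}.
\end{enumerate}
A comparison of coefficients then finishes the proof. For $p=2$, Oyetunbi and Yang have recently obtained (a) in greater generality by means of the faithful trace on the Bunce--Deddens algebra, see \cite[Section~4.1]{OY}.

We keep the compression in (b) and the comparison of coefficients, and we dispense with (a) and (c). Two observations make this possible. First, compression leads not just into $C^*(u)$, but into the three-dimensional space spanned by $u^{-1}$, $1$ and $u$. Second, it can be applied to the gauge average $v$ of $w$, so that nothing has to be known about $w$ in advance. Then $v$ is a Laurent polynomial, and one cancellation shows that it is unitary. This forces $v$ both to be a monomial and to equal $w$. Uniqueness comes out as a by-product.

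The computation behind the first observation is known. It says that the adding machine is a contracting self-similar group with nucleus $\{u^{-1},1,u\}$, see \cite{Nek}, and Aiello and Rossi used it in $\CQ_p$ for an entropy estimate, see \cite[Section~3]{AR}. Our contribution is to combine it with averaging in the extension problem.

In Section~\ref{sec:prelim} we recall, with proofs, the standard facts about $\CQ_p$ that we use. Section~\ref{sec:ext} contains the list of extensions, one lemma, and the proof that the list is complete.

\section{Preliminaries and Notations}\label{sec:prelim}
Fix an integer $p\geq2$. The $p$-adic ring $C^*$-algebra $\CQ_p$ is the universal $C^*$-algebra for a unitary $u$ and an isometry $s$ with
\begin{enumerate}[(I)]
\item $su=u^ps$, and
\item $\sum_{i=0}^{p-1}T_i^{\phantom{*}}T_i^*=1$, where $T_i\doteq u^is$.
\end{enumerate}
The isometries $T_0,\dots,T_{p-1}$ generate a copy of $\CO_p$, and we denote their linear span by $\CH$. The \emph{Bogolubov automorphism} of $\CO_p$ for a unitary matrix $A=(a_{i,j})_{0\leq i,j\leq p-1}\in\CU_p(\C)$ is given by $\lambda_A(T_i)\doteq\sum_j a_{j,i}T_j$, so that $\lambda_A\circ\lambda_B=\lambda_{AB}$. All endomorphisms are $*$-preserving. We need the following three facts.

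\begin{enumerate}[(i), itemsep=2mm]
\item\label{it:rules} For $k\geq0$ and $n\in\Z$ we have
\begin{equation}\label{eq:rules}
s^ku^n=u^{np^k}s^k\quad\text{and}\quad
s^{*k}u^ns^k=\begin{cases}u^{n/p^k}&\text{if } p^k\mid n,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The first identity follows from (I). For the second, write $n=i+pm$ with $0\leq i<p$. The $T_i$ have orthogonal ranges by (II), so $s^*u^ns=T_0^*T_i^{\phantom{*}}u^m=\delta_{i,0}u^m$. Now iterate.

\item\label{it:gauge} The \emph{gauge action} of $\IT$ on $\CQ_p$ is given by $\gamma_z(u)=u$ and $\gamma_z(s)=zs$. As for any action of a compact group, the average $\Theta(x)\doteq\int_\IT\gamma_z(x)\,dz$ is a faithful conditional expectation onto the fixed-point algebra $\CF$. By \eqref{eq:rules}, every nonzero word in $u,u^*,s,s^*$ has the form $u^ms^as^{*b}u^n$: remove all subwords $s^*u^js$, and then move the powers of $u$ outwards. The map $\Theta$ fixes this word if $a=b$ and annihilates it otherwise. Hence
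\[\CF_0\doteq\spn\{u^ms^as^{*a}u^n\mid m,n\in\Z,\ a\geq0\}\]
is dense in $\CF$.

\item\label{it:indep} The elements $u^ns$, $n\in\Z$, are linearly independent. Indeed, the operators $u\xi_n=\xi_{n+1}$ and $s\xi_n=\xi_{pn}$ on $\ell^2(\Z)$ satisfy (I) and (II), and $u^ns\xi_0=\xi_n$. In particular, $\C[u,u^{-1}]\subset\CQ_p$ is a copy of the ring of Laurent polynomials. It is therefore an integral domain whose units are the nonzero multiples of the powers of $u$.
\end{enumerate}

\section{The extendible Bogolubov automorphisms}\label{sec:ext}
We first write down the extensions.

\begin{example}\label{ex:list}
Let $z,\omega\in\IT$ with $\omega^{p-1}=1$. The pair $(\omega u,zs)$ satisfies (I) because $\omega^p=\omega$, and it clearly satisfies (II). So there is an endomorphism $\alpha_{z,\omega}$ of $\CQ_p$ with
\[\alpha_{z,\omega}(u)=\omega u,\qquad \alpha_{z,\omega}(s)=zs,\]
and $\alpha_{\overline{z},\overline{\omega}}$ is its inverse. As $\alpha_{z,\omega}(T_i)=z\omega^iT_i$, it extends $\lambda_{zD_\omega}$, where $D_\omega\doteq\diag(1,\omega,\dots,\omega^{p-1})$.

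The pair $(u^{-1},u^{p-1}s)$ satisfies (I) and (II) as well, since $(u^{p-1}s)u^{-1}=u^{-p}(u^{p-1}s)$ and $u^{-i}(u^{p-1}s)=T_{p-1-i}$. The resulting endomorphism
\[\phi(u)=u^*,\qquad \phi(s)=u^{p-1}s\]
is its own inverse. It extends the \emph{exchange automorphism} $\lambda_E$, where $E\doteq(\delta_{i+j,p-1})_{0\leq i,j\leq p-1}$.
\end{example}

The next lemma sharpens the compression argument of \cite[Lemma~5.5]{ACRS}.

\begin{lemma}\label{lem:nucleus}
Let $X,Y\in\CH$ be isometries. If $v\in\CF$ satisfies $X^*vY=v$, then $v$ belongs to $\CN\doteq\spn\{u^{-1},1,u\}$.
\end{lemma}
\begin{proof}
We claim that every $x\in\CF_0$ satisfies $X^{*k}xY^k\in\CN$ for all large $k$. By linearity we may take $x=u^ms^as^{*a}u^n$. Let $k\geq a$ be such that $p^k\geq|m+n|$. By (I), both $X^k$ and $Y^k$ are linear combinations of the $u^js^k$ with $0\leq j<p^k$. By \eqref{eq:rules}, the element $xu^js^k$ is either $0$ or $u^{m+n+j}s^k$. So for $0\leq i,j<p^k$, the element $(u^is^k)^*x(u^js^k)$ is either $0$ or $u^\ell$, where $\ell$ is an integer with
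\[|\ell|=|m+n+j-i|/p^k<2.\]
This proves the claim. Since $v=X^{*k}vY^k$ for all $k$, taking $k$ large gives
\[\dist(v,\CN)\leq\|X^{*k}(v-x)Y^k\|\leq\|v-x\|\quad\text{for every }x\in\CF_0.\]
As $\CF_0$ is dense in $\CF$ and the finite-dimensional space $\CN$ is closed, we get $v\in\CN$.
\end{proof}

\begin{thm}\label{thm:main}
Let $2\leq p<\infty$ and $A\in\CU_p(\C)$. Then $\lambda_A$ extends to an endomorphism of $\CQ_p$ if and only if
\[A=zD_\omega\quad\text{or}\quad A=zED_\omega\qquad\text{for some }z,\omega\in\IT\text{ with }\omega^{p-1}=1.\]
The extension is unique and is an automorphism. It sends $u$ to $\omega u$ in the first case and to $\omega u^*$ in the second. These matrices form a group isomorphic to $\IT\times\bigl(\Z/(p-1)\Z\rtimes\Z/2\Z\bigr)$, where $\Z/2\Z$ acts by inversion.
\end{thm}
\begin{proof}
Let $\alpha$ be an endomorphism of $\CQ_p$ that extends $\lambda_A$. Consider the isometries $V_i\doteq\lambda_A(T_i)\in\CH$, the unitary $w\doteq\alpha(u)$, and its average $v\doteq\Theta(w)$. The relations $uT_0=T_1$ and $uT_{p-1}=T_0u$ give
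\[wV_0=V_1,\qquad w^*V_1=V_0,\qquad V_0^*wV_{p-1}=w.\]
Apply $\gamma_z$ to these equations. As $\gamma_z(V_i)=zV_i$, the scalars cancel, and integrating over $z$ yields
\[vV_0=V_1,\qquad v^*V_1=V_0,\qquad V_0^*vV_{p-1}=v.\]

The third equation and Lemma~\ref{lem:nucleus} show that $v\in\CN$. Write $V_0=qs$ with $0\neq q\in\C[u]$. The first two equations give $(v^*v-1)qs=0$, so $(v^*v-1)q=0$ in the integral domain $\C[u,u^{-1}]$, see \ref{it:indep}. Thus $v^*v=1$. It follows that
\[\Theta\bigl((w-v)^*(w-v)\bigr)=1-v^*v=0,\]
so $w=v$ because $\Theta$ is faithful. It also follows that $v\in\CN$ is a unit of $\C[u,u^{-1}]$. Hence $w=\omega u^n$ with $\omega\in\IT$ and $n\in\{-1,0,1\}$.

\begin{description}
\item[$n=0$] This cannot occur, as $V_1=wV_0$ is not a scalar multiple of $V_0$.
\item[$n=1$] The element $V_{p-1}=w^{p-1}V_0=\omega^{p-1}\sum_{j=0}^{p-1}a_{j,0}u^{j+p-1}s$ lies in $\CH$, so $a_{j,0}=0$ for $j\geq1$ by \ref{it:indep}. Thus $\alpha(s)=V_0=zs$ for some $z\in\IT$. Applying $\alpha$ to (I) gives $\omega=\omega^p$. Therefore $\alpha=\alpha_{z,\omega}$ and $A=zD_\omega$.
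\item[$n=-1$] The endomorphism $\phi\circ\alpha$ extends $\lambda_{EA}$ and sends $u$ to $\omega u$. By the previous case, $\omega^{p-1}=1$, $\alpha=\phi\circ\alpha_{z,\omega}$ and $A=zED_\omega$ for some $z\in\IT$.
\end{description}

Conversely, Example~\ref{ex:list} shows that $\alpha_{z,\omega}$ and $\phi\circ\alpha_{z,\omega}$ are automorphisms extending $\lambda_{zD_\omega}$ and $\lambda_{zED_\omega}$. The first two columns of $A$ determine $z$, $\omega$, and which of the two cases occurs, so the extension is unique. The description of the group follows from this together with $D_\omega D_{\omega'}=D_{\omega\omega'}$, $E^2=1$ and $ED_\omega E=D_{\overline{\omega}}$.
\end{proof}

\begin{remark}\label{rem:comparison}
The matrices with $\omega=1$ form the group $\{z1,zE\mid z\in\IT\}\cong\IT\times\Z/2\Z$ of \cite[Theorem~5.8]{ACRS}, and their extensions send $u$ to $u$ and to $u^*$ respectively, as stated there. This subgroup has index $p-1$, so it is the whole group exactly when $p=2$. The omission arises in \cite[Proposition~5.7]{ACRS}, which claims that the functions $z\mapsto z^n$ are the only solutions of $f(z^p)=f(z)^p$ in $C(\IT,\IT)$. In fact $z\mapsto\omega z^n$ is a solution whenever $\omega^{p-1}=1$.
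\end{remark}

\end{document}
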